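\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Teps}{\mathcal{T}_{\eps}(\rho_0,\rho_1)}
\newcommand{\Wass}{\mathcal{W}_2^2(\rho_0,\rho_1)}
\newcommand{\sphere}{\mathcal{H}^{d-1}(\mathcal{S}^{d-1})}

\title{A short proof of the infinitesimal behavior of\\
Quadratically Regularized Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

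\begin{document}
\maketitle

\begin{abstract}
Adding a quadratic penalty of strength $\eps$ to the optimal transport problem
in $\R^d$ raises its value by an amount of order $\eps^{\frac{2}{d+2}}$. The
coefficient is governed by the Barenblatt solution of the porous medium
equation. We give a short proof of this theorem of \citet{GGM}, with its
dimensional constant corrected. The main step is to apply the
Metropolis--Hastings rule to the Barenblatt kernel. This equalizes the two
marginals, and the mass it discards vanishes in the limit because translations
are continuous in $L^1$. The argument needs no uniform estimate and no
approximation of the data. It therefore applies to all compactly supported
densities, with no assumption on the transport map.
\end{abstract}

\section{Introduction and main result}

Let $\rho_0$ and $\rho_1$ be probability densities on $\R^d$, which we identify
with the corresponding measures, and let $\Pi(\rho_0,\rho_1)$ be the set of
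their couplings. The optimal transport cost is
\[
\Wass=\inf_{\pi\in\Pi(\rho_0,\rho_1)}\int\|x-y\|^2\dd\pi(x,y).
\]
By the theorem of \citet{Brenier}, the optimal coupling is induced by a map
$\nabla g$, with $g$ convex, that pushes $\rho_1$ forward to $\rho_0$. Its
inverse is $\nabla g^*$, where $g^*$ is the convex conjugate of $g$.

In applications this problem is often penalized. The entropic penalty
popularized by \citet{Cuturi} produces couplings of full support, and
\citet{Pal} expanded its cost for small penalties by means of Gaussian kernels.
To obtain sparse couplings, \citet{Blondel} proposed Quadratically Regularized
Optimal Transport (QOT),
\begin{equation}\label{eq:QOT}
\Teps=\inf_{\pi\in\Pi(\rho_0,\rho_1)}\int\|x-y\|^2\dd\pi(x,y)
+\eps\left\|\frac{\mathrm{d}\pi}{\mathrm{d}(\rho_0\otimes\rho_1)}
\right\|^2_{L^2(\rho_0\otimes\rho_1)},
\end{equation}
where the penalty is infinite unless $\pi\ll\rho_0\otimes\rho_1$. \citet{EN}
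identified $\eps^{\frac{2}{d+2}}$ as the order of $\Teps-\Wass$, and
\citet{GGM} showed that the rescaled difference converges. The purpose of this
paper is to give a simpler proof of that convergence.

\subsection{On the Barenblatt profile and the marginal constraints}

For small $\eps$, a good coupling for \eqref{eq:QOT} spreads each point around
its optimal image according to a truncated paraboloid. As \citet{Zhang}
observed, this is the shape of the Barenblatt solution of the porous medium
equation $\partial_t u=\Delta u^2$. The profile gives a lower bound by duality.
The upper bound is harder, because the height and the axes of the paraboloid
change from point to point, so the resulting kernel does not have the
prescribed marginals.

We know of two ways to repair it. \citet{GGM} symmetrize the kernel and correct
its marginals with a second optimal transport map, which they control by
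Caffarelli's regularity theory. They then need separate couplings near the
boundary and a tessellation for nonconvex supports.

The simplest earlier proof that we know is due to \citet{CGN}, who also treat
$L^p$ and entropic penalties. They build a symmetric \emph{sub-coupling} and
complete it by quantization. To obtain the sub-coupling, they approximate the
density from below by simple functions on small cells, freeze the Hessian of
the potential on each cell, and restrict the frozen profile to that cell. They
let $\eps\to0$ for a fixed approximation and then refine the approximation.
Their lower bound uses an exhaustion by compact sets. Throughout, the potential
is assumed to be $\mathcal{C}^2$ on all of $\R^d$, with Hessian bounded above
and below. For smoother data, finer expansions of the optimizers are given by
\citet{GN}.

We keep the scheme of sub-coupling and completion, but we obtain the
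sub-coupling from the unfrozen profile by a single formula. The simple
functions, the frozen Hessians, their error estimates and the limit over
refinements are then not needed. In the lower bound, Fatou's lemma replaces the
exhaustion.

\subsection{Assumptions and main results}

\begin{Assumption}\label{ass}
The probability densities $\rho_0,\rho_1:\R^d\to[0,\infty)$ are Borel and
vanish outside a bounded set.
\end{Assumption}

\begin{Theorem}\label{thm:main}
Under Assumption~\ref{ass},
\begin{equation}\label{eq:main}
\lim_{\eps\to0^+}\frac{\Teps-\Wass}{\eps^{\frac{2}{d+2}}}
=\frac{d+2}{d+4}\left(\frac{d(d+2)}{\sphere}\right)^{\frac{2}{d+2}}
\int\big(\rho_0(x)\,\rho_1[\nabla g^*(x)]\big)^{-\frac{1}{d+2}}\dd\rho_0(x),
\end{equation}
and the right-hand side is finite. Here $\sphere$ is the area of the unit
sphere.
\end{Theorem}

\citet{GGM} assume in addition that each $\rho_i$ is H\"older continuous and
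bounded above and below on a bounded open set $\Omega_i$ with a cone condition,
and that $g\in\mathcal{C}^{2,\alpha}(\Omega_1)$ with Hessian bounded above and
below in $\Omega_1$. Theorem~\ref{thm:main} thus covers their whole setting.
Proposition~\ref{prop:general} extends it to densities with a finite moment of
order greater than two. This gives the quadratic case of
\citet[Theorem~2.1(i)]{CGN} without their assumption on the potential.

\begin{Remark}[The constant]
The arXiv version of \citet{GGM} has the factor $d$ where \eqref{eq:main} has
$\frac{d+2}{d+4}$. This is an arithmetic slip: the two terms computed in the
proof of their Lemma~3.1 combine to $1-\frac12\cdot\frac{4}{d+4}$. The constant
in \eqref{eq:main} agrees with that of \citet{CGN}.

One can also see directly that the factor $d$ is impossible. Let $d=1$ and let
$\rho_0=\rho_1$ be uniform on $(0,1)$. The uniform law on the $n$ diagonal
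squares of side $1/n$ is a coupling whose value in \eqref{eq:QOT} is
$\frac{1}{6n^2}+\eps n$. Taking $n=\lceil\eps^{-1/3}\rceil$ shows that the limit
is at most $7/6$, whereas the factor $d$ would give $(3/2)^{2/3}>1.3$.
\end{Remark}

The proof goes as follows. Following \citet{GGM}, we use $\nabla g$ to rewrite
\eqref{eq:QOT} as a problem about couplings of $\rho=\rho_1$ with itself. The
lower bound uses their dual candidate, one point at a time. For the upper
bound, let $k(z,y)$ be the Barenblatt kernel centered at $z$. We keep only the
part of the flow $\rho(z)k(z,y)$ that is matched by the reverse flow, namely
\begin{equation}\label{eq:idea}
\min\{\rho(z)k(z,y),\ \rho(y)k(y,z)\}.
\end{equation}
This is the acceptance rule of \citet{Metropolis} and \citet{Hastings}. Its use
here is the new step. The function \eqref{eq:idea} is automatically a symmetric
sub-coupling, and one-line inequalities bound its cost and its penalty. Since
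the profile is even, almost no mass is rejected.

The rejected mass is placed on diagonal blocks. This completion is the idea of
\citet{CGN}, and it rests on the block approximation of \citet{CDPS}. We draw
the blocks in the coordinate $z+\nabla g(z)$ of \citet{Minty}, so that no bound
on the Hessian is required. See \citet{CPT} and \citet{EN} for earlier uses of
this coordinate in regularized transport.

Section~\ref{sec:notation} contains the change of variables and the integrals
of the profile. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower
and the upper bound.

\section{Notation and auxiliary results}\label{sec:notation}

Throughout,
\[
\rho=\rho_1,\qquad \delta=\eps^{\frac{1}{d+2}},
\]
and all limits are taken as $\delta\to0^+$. We write $\mathrm{d}z$,
$\mathrm{d}y$, $\mathrm{d}u$ for Lebesgue measure, $\chi$ for indicator
functions and $\|\cdot\|_2$ for the norm of $L^2(\rho\otimes\rho)$. We use the
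convention $0\cdot\infty=0$.

\subsection{Optimal transport background}

We use the following classical facts, which hold for all densities with finite
second moments. Brenier's theorem \citep[Theorem~2.12]{Villani} provides a
lower semicontinuous convex function $g:\R^d\to(-\infty,\infty]$,
differentiable $\rho$-a.e., such that
\[
(\nabla g)_\#\rho=\rho_0,\qquad
\nabla g^*\circ\nabla g={\rm Id}\quad\rho\text{-a.e.},\qquad
\Wass=\int\|\nabla g(z)-z\|^2\dd\rho(z).
\]
Moreover, for $\rho$-a.e.\ $z$ we have $\rho(z)>0$, and there is a positive
definite matrix $A(z)$ such that
\begin{gather}
\rho(z+\delta\,\cdot\,)\to\rho(z)\quad\text{in }L^1_{\rm loc}(\R^d),
\label{eq:leb}\\
g(z+v)=g(z)+\langle\nabla g(z),v\rangle+\tfrac12\langle v,A(z)v\rangle
+o(\|v\|^2)\quad\text{as }v\to0,\label{eq:taylor}\\
\rho_0(\nabla g(z))\det A(z)=\rho(z).\label{eq:MA}
\end{gather}
Under the hypotheses of \citet{GGM} these three statements are elementary. They
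are the continuity of $\rho$ in $\Omega_1$, Taylor's formula with
$A=\nabla^2g$, and the change of variables formula. In general they are the
theorems of Lebesgue and Alexandrov \citep[Sections~1.7 and~6.4]{EG} and the
Jacobian equation of \citet[Theorem~4.4]{McCann}.

Fix a Borel set $E$ with $\rho(E)=1$ on which all of the above holds. For
$z\in E$, define the Bregman divergence, its rescaling and its quadratic model
by
\begin{gather*}
D(z,y)=g(y)-g(z)-\langle\nabla g(z),y-z\rangle\ge0,\\
D_\delta(z,u)=\delta^{-2}D(z,z+\delta u),\qquad
q_z(u)=\tfrac12\langle u,A(z)u\rangle .
\end{gather*}
By \eqref{eq:taylor}, for each fixed $z\in E$,
\begin{equation}\label{eq:blowup}
D_\delta(z,\cdot)\to q_z\quad\text{uniformly on bounded sets.}
\end{equation}
Call a Borel function $h\ge0$ on $E\times E$ \emph{bistochastic} if
$h\dd(\rho\otimes\rho)\in\Pi(\rho,\rho)$.

\begin{Lemma}\label{lem:reduction}
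We have $\eps^{-\frac{2}{d+2}}\big(\Teps-\Wass\big)=\inf_h J_\delta(h)$, where
$h$ ranges over the bistochastic functions and
\[
J_\delta(h)=2\delta^{-2}\iint Dh\dd\rho\dd\rho+\delta^d\|h\|_2^2 .
\]
\end{Lemma}

\begin{proof}
The map $(z,y)\mapsto(\nabla g(z),y)$ pushes $\rho\otimes\rho$ forward to
$\rho_0\otimes\rho_1$ and is a.e.\ invertible. It therefore identifies the
densities of the couplings in \eqref{eq:QOT} with the bistochastic functions,
and it preserves $L^2$ norms. With $\psi=\|\cdot\|^2-2g$,
\[
\|\nabla g(z)-y\|^2=\|\nabla g(z)-z\|^2+2D(z,y)+\psi(y)-\psi(z).
\]
Here $\psi\in L^1(\rho)$, because for fixed $z_0\in E$ the difference
$g(z)-g(z_0)$ lies between $\langle\nabla g(z_0),z-z_0\rangle$ and
$\langle\nabla g(z),z-z_0\rangle$. Integrate the identity against
$h\dd(\rho\otimes\rho)$. The first term on the right gives $\Wass$ and the last
two cancel. It remains to add $\eps\|h\|_2^2$ and divide by $\delta^2$.
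\end{proof}

\subsection{Properties of the integrals}

Set $C_d=2^{\frac{d+2}{2}}\sphere/(d(d+2))$. For $z\in E$, the height of the
Barenblatt profile and the profile itself are
\[
a(z)=C_d^{-\frac{2}{d+2}}\big(\rho_0[\nabla g(z)]\,\rho(z)\big)^{-\frac{1}{d+2}},
\qquad b_z(u)=\big(a(z)-q_z(u)\big)_+ .
\]
For $z\notin E$ we put $b_z=0$. Let $K=\int a\dd\rho$. The substitution
$x=\nabla g(z)$ shows that the right-hand side of \eqref{eq:main} is
$\frac{2(d+2)}{d+4}K$. By Lemma~\ref{lem:reduction}, we must therefore prove
that
\begin{equation}\label{eq:goal}
\inf_hJ_\delta(h)\to\frac{2(d+2)}{d+4}K .
\end{equation}

\begin{Lemma}\label{lem:integrals}
Under Assumption~\ref{ass}, $K<\infty$. For every $z\in E$,
\[
\rho(z)\int b_z\dd u=1,\qquad
\rho(z)\int b_z^2\dd u=\frac{4\,a(z)}{d+4},\qquad
\rho(z)\int q_zb_z\dd u=\frac{d\,a(z)}{d+4}.
\]
\end{Lemma}

\begin{proof}
By the Cauchy--Schwarz inequality in $L^2(\rho)$,
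\begin{equation}\label{eq:K}
K^2\le C_d^{-\frac{4}{d+2}}\int\rho_0^{\frac{d}{d+2}}\dd x
\int\rho_1^{\frac{d}{d+2}}\dd y ,
\end{equation}
which is finite for bounded supports. For $t\ge0$, polar coordinates give
\[
\int(t-q_z)_+\dd u=\frac{C_d\,t^{\frac{d+2}{2}}}{\sqrt{\det A(z)}},\qquad
\int(t-q_z)_+^2\dd u=\frac{4t}{d+4}\cdot
\frac{C_d\,t^{\frac{d+2}{2}}}{\sqrt{\det A(z)}} .
\]
Taking $t=a(z)$ and using \eqref{eq:MA} yields the first two identities. The
third follows from $q_zb_z=a(z)b_z-b_z^2$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{Lemma}\label{lem:lower}
We have $\displaystyle\liminf_{\delta\to0^+}\inf_hJ_\delta(h)\ge
\frac{2(d+2)}{d+4}K$.
\end{Lemma}

\begin{proof}
Let $h$ be bistochastic. Since $h\ge0$, we have
$\delta^dh^2\ge2th-\delta^{-d}t_+^2$ for every real $t$. Take
$t=a(z)-\delta^{-2}D(z,y)$, integrate with respect to $\rho$ in $y$, and
substitute $y=z+\delta u$. For $\rho$-a.e.\ $z$ this gives
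\[
\int\big(2\delta^{-2}Dh+\delta^dh^2\big)(z,y)\dd\rho(y)\ge2a(z)-f_\delta(z),
\]
where
\[
f_\delta(z)=\int\big(a(z)-D_\delta(z,u)\big)_+^2\,\rho(z+\delta u)\dd u .
\]
The left-hand side is also nonnegative. Hence
\begin{equation}\label{eq:rowwise}
\inf_hJ_\delta(h)\ge\int(2a-f_\delta)_+\dd\rho .
\end{equation}

Fix $z\in E$ and choose $M$ such that $q_z>a(z)$ on the sphere $\|u\|=M$. By
\eqref{eq:blowup}, $D_\delta(z,\cdot)>a(z)$ on this sphere for small $\delta$.
The same then holds outside the sphere, because $D_\delta(z,\cdot)$ is convex
and vanishes at $0$. So only the ball $\|u\|\le M$ contributes to
$f_\delta(z)$. Now \eqref{eq:leb}, \eqref{eq:blowup} and
Lemma~\ref{lem:integrals} give
\[
f_\delta(z)\to\rho(z)\int b_z^2\dd u=\frac{4\,a(z)}{d+4}.
\]
Since $2-\frac{4}{d+4}=\frac{2(d+2)}{d+4}$, Fatou's lemma in
\eqref{eq:rowwise} completes the proof.
\end{proof}

\section{Upper bound}\label{sec:upper}

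We construct a bistochastic function as the sum of two symmetric terms. The
first carries almost all of the mass, and the second fills in what is missing.

\subsection{Sub-coupling for the accepted mass}

\begin{Lemma}\label{lem:metropolis}
There are symmetric Borel functions $h_\delta\ge0$ on $E\times E$ such that:
\begin{enumerate}
\item\label{it:sub} $\int h_\delta(z,y)\dd\rho(y)\le1$ for every $z\in E$;
\item\label{it:pen} $\delta^d\|h_\delta\|_2^2\le\frac{4}{d+4}K$;
\item\label{it:cost}
$\limsup_{\delta\to0^+}\delta^{-2}\iint Dh_\delta\dd\rho\dd\rho\le\frac{d}{d+4}K$;
\item\label{it:mass} $\iint h_\delta\dd\rho\dd\rho\to1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Define the kernel $k=k_\delta$ by
\[
k(z,z+\delta u)=\delta^{-d}\rho(z)\,b_z(u)\,\chi_{\{D_\delta(z,u)\le a(z)\}}
\quad\text{for }z\in E,
\]
and $k(z,\cdot)=0$ for $z\notin E$. The indicator is there only to allow
dominated convergence. On $E\times E$, set
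\begin{equation}\label{eq:h}
h_\delta(z,y)=\min\left\{\frac{k(z,y)}{\rho(y)},\ \frac{k(y,z)}{\rho(z)}\right\}.
\end{equation}
Thus $h_\delta(z,y)\rho(z)\rho(y)$ is the function \eqref{eq:idea}, which
vanishes outside $E\times E$.

\emph{Proof of \ref{it:sub}.} By Lemma~\ref{lem:integrals},
$\int h_\delta(z,y)\dd\rho(y)\le\int k(z,y)\dd y\le\rho(z)\int b_z\dd u=1$.

\emph{Proof of \ref{it:pen}.} The square of the minimum in \eqref{eq:h} is at
most the product of its two entries. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:integrals},
\[
\|h_\delta\|_2^2\le\iint k(z,y)k(y,z)\dd z\dd y\le\iint k^2\dd z\dd y
\le\delta^{-d}\iint\rho(z)^2b_z(u)^2\dd u\dd z=\delta^{-d}\frac{4K}{d+4}.
\]

\emph{Proof of \ref{it:cost}.} Put
\[
G(z,u)=\rho(z)^2b_z(u),\qquad G_\delta(z,u)=\delta^d\rho(z)\,k(z,z+\delta u).
\]
By Lemma~\ref{lem:integrals}, $G$ is a probability density on $\R^{2d}$ and
$\iint aG\dd u\dd z=K<\infty$. We have $0\le G_\delta\le G$ and
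$0\le D_\delta G_\delta\le aG$. Wherever $G(z,u)>0$ we have $q_z(u)<a(z)$, so
\eqref{eq:blowup} shows that $G_\delta(z,u)=G(z,u)$ for small $\delta$. By
dominated convergence, $G_\delta\to G$ in $L^1(\R^{2d})$ and
\[
\delta^{-2}\iint Dh_\delta\dd\rho\dd\rho\le\iint D_\delta G_\delta\dd u\dd z
\to\iint q_z(u)\,G(z,u)\dd u\dd z=\frac{d}{d+4}K .
\]

\emph{Proof of \ref{it:mass}.} In the coordinates $y=z+\delta u$, exchanging
$z$ and $y$ is the map $\tau_\delta(z,u)=(z+\delta u,-u)$, which preserves
Lebesgue measure. Therefore
\begin{equation}\label{eq:mass}
\iint h_\delta\dd\rho\dd\rho
=\iint\min\{G_\delta,\ G_\delta\circ\tau_\delta\}\dd u\dd z .
\end{equation}
Since $G$ is even in $u$,
\[
\|G_\delta\circ\tau_\delta-G\|_{L^1}\le\|G_\delta-G\|_{L^1}
+\int\big\|G(\cdot+\delta u,u)-G(\cdot,u)\big\|_{L^1(\R^d)}\dd u .
\]
The last integrand is at most $2\|G(\cdot,u)\|_{L^1(\R^d)}$, and it tends to
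$0$ for a.e.\ $u$ by the continuity of translations in $L^1$. So the integral
tends to $0$. Both entries of the minimum in \eqref{eq:mass} thus converge to
$G$ in $L^1$, and \eqref{eq:mass} converges to $\iint G\dd u\dd z=1$.
\end{proof}

\subsection{Coupling for the rejected mass}

Let $w(z)=z+\nabla g(z)$. For $z,y\in E$, the inequality
$4\langle v,v'\rangle\le\|v+v'\|^2$ gives
\begin{equation}\label{eq:minty}
D(z,y)\le D(z,y)+D(y,z)=\langle\nabla g(y)-\nabla g(z),y-z\rangle
\le\tfrac14\|w(y)-w(z)\|^2 .
\end{equation}
On $E$ both $\rho_1(z)$ and $\rho_0(\nabla g(z))$ are positive. By
Assumption~\ref{ass}, $w(E)$ therefore lies in a half-open cube, whose side we
call $R$.

\begin{Lemma}\label{lem:blocks}
Let $r:E\to[0,1]$ be Borel and let $s>0$. There is a symmetric Borel function
$\bar h\ge0$ such that $\int\bar h(\cdot,y)\dd\rho(y)=r$ holds $\rho$-a.e.\ and
\[
\iint D\bar h\dd\rho\dd\rho\le\frac{d\,s^2}{4}\int r\dd\rho,\qquad
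\|\bar h\|_2^2\le\Big(1+\frac Rs\Big)^d .
\]
\end{Lemma}

\begin{proof}
Cover $w(E)$ by $N\le(1+R/s)^d$ disjoint half-open cubes of side $s$, and let
$Q_1,\dots,Q_N\subset E$ be their preimages under $w$. With
$\mu_j=\int_{Q_j}r\dd\rho$, set
\begin{equation}\label{eq:blocks}
\bar h(z,y)=\sum_{j:\,\mu_j>0}\frac{r(z)\,r(y)}{\mu_j}\,
\chi_{Q_j}(z)\,\chi_{Q_j}(y).
\end{equation}
This function is symmetric and has the required marginal. By \eqref{eq:minty},
$D\le d\,s^2/4$ on each $Q_j\times Q_j$, which gives the first bound. Since
$r^2\le r$,
\[
\|\bar h\|_2^2=\sum_{j:\,\mu_j>0}\frac{1}{\mu_j^2}
\Big(\int_{Q_j}r^2\dd\rho\Big)^2\le N.\qedhere
\]
\end{proof}

\subsection{Limit for bounded supports}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h_\delta$ from Lemma~\ref{lem:metropolis} and put
\[
r_\delta(z)=1-\int h_\delta(z,y)\dd\rho(y),\qquad
m_\delta=\int r_\delta\dd\rho,\qquad L_\delta=(m_\delta+\delta)^{-1/4}.
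\]
By points \ref{it:sub} and \ref{it:mass} of that lemma, $0\le r_\delta\le1$ and
$m_\delta\to0$. Hence $L_\delta\to\infty$ and $L_\delta^2m_\delta\to0$. Let
$\bar h_\delta$ be given by Lemma~\ref{lem:blocks} with $r=r_\delta$ and
$s=\delta L_\delta$. Then $h_\delta+\bar h_\delta$ is bistochastic, and
\begin{equation}\label{eq:negligible}
\delta^{-2}\iint D\bar h_\delta\dd\rho\dd\rho\le\frac d4L_\delta^2m_\delta\to0,
\qquad
\delta^d\|\bar h_\delta\|_2^2\le\Big(\delta+\frac{R}{L_\delta}\Big)^d\to0 .
\end{equation}
Combine this with points \ref{it:pen} and \ref{it:cost} of
Lemma~\ref{lem:metropolis} and the triangle inequality for $\|\cdot\|_2$. We
obtain
\[
\limsup_{\delta\to0^+}J_\delta(h_\delta+\bar h_\delta)
\le\frac{2d}{d+4}K+\frac{4}{d+4}K=\frac{2(d+2)}{d+4}K .
\]
Together with Lemma~\ref{lem:lower}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{General case}

This last section is not needed for Theorem~\ref{thm:main}. It shows that
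unbounded supports require only a different grid, of the kind used in
quantization theory \citep[see][]{GL}.

\begin{Proposition}\label{prop:general}
The conclusion of Theorem~\ref{thm:main} holds for all probability densities
$\rho_0,\rho_1$ with a finite moment of order $2+\beta$, for some $\beta>0$.
\end{Proposition}

\begin{proof}
Boundedness was used only for $K<\infty$ and for the grid in
Lemma~\ref{lem:blocks}. Let $\omega(v)=(1+\|v\|)^{2+\beta}$. By H\"older's
inequality,
\[
\int\rho_i^{\frac{d}{d+2}}\dd x\le
\Big(\int\omega\dd\rho_i\Big)^{\frac{d}{d+2}}
\Big(\int\omega^{-\frac d2}\dd x\Big)^{\frac{2}{d+2}}<\infty,
\]
so \eqref{eq:K} still gives $K<\infty$.

Let $0<s\le1$, and let $C$ denote constants that depend only on $d$ and
$\beta$. For $j\ge0$ consider the shell $\{2^j\le1+\|v\|<2^{j+1}\}$. If
$s2^{j\beta/2}\le1$, cut this shell by cubes of side $s2^{j(1+\beta/2)}$. This
takes at most $(5/(s2^{j\beta/2}))^d$ cubes. Merge all the remaining shells
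into one cell, on which $\|v\|^2\le s^2\omega(v)$. We obtain a partition of
$\R^d$ into at most $Cs^{-d}$ cells, and any $v,v'$ in the same cell satisfy
\[
\|v-v'\|^2\le Cs^2\big(\omega(v)+\omega(v')\big).
\]
Define $\bar h$ by \eqref{eq:blocks}, using the preimages of these cells under
$w$. The proof of Lemma~\ref{lem:blocks} now gives
\[
\iint D\bar h\dd\rho\dd\rho\le Cs^2\int(\omega\circ w)\,r\dd\rho,\qquad
\|\bar h\|_2^2\le Cs^{-d}.
\]
The moment assumption implies $\omega\circ w\in L^1(\rho)$. Since
$0\le r_\delta\le1$ and $r_\delta\to0$ in $L^1(\rho)$, we get
$m'_\delta:=\int(\omega\circ w)\,r_\delta\dd\rho\to0$. Take $r=r_\delta$ and
$s=\delta(m'_\delta+\delta)^{-1/4}$, which is at most $1$ for $\delta\le1$.
Then both quantities in \eqref{eq:negligible} again tend to $0$, and the proof
ends as in Section~\ref{sec:limit}.
\end{proof}

\end{document}
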